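# On mirror duality of the $(\mathrm{AdS}_5\times \mathrm S^5)_\eta$ superstring to all orders in fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact S-matrix of the $\eta$-deformed superstring suggests that a double Wick rotation of the light-cone theory inverts the deformation parameter $\varkappa$. For the sigma model this mirror duality has been proved for the bosons only, and the Ramond-Ramond fields of the standard deformations violate it. We show that it holds for the complete classical action if the R-matrix is built on one of four Dynkin diagrams of $\mathfrak{psu}(2,2|4)$. The field redefinition is local and explicit, is exact in all 32 fermions, and needs no $\kappa$-symmetry gauge. Away from the self-dual point, these four are the only Drinfel'd-Jimbo R-matrices with the standard bosonic part for which the bosonic duality map extends to the target superspace. Their maximal deformation limit gives the full $\mathrm{AdS}_5\times \mathrm S^5$ mirror model.

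## 1 Introduction

The finite-size spectrum of an integrable string is computed from the thermodynamics of its mirror model, the double Wick rotation of the light-cone theory [1]. Since the light-cone theory is not relativistic, the mirror model is in general a new field theory.

The $\eta$-deformation of the $\mathrm{AdS}_5\times \mathrm S^5$ superstring [2, 3, 4] appears to be an exception. Arutyunov, de Leeuw and van Tongeren [5] parametrized its exact S-matrix by $q=e^{-a}$ and an angle $\vartheta$, and found that the mirror model at $\vartheta$ has the scattering theory of the string at $\pi-\vartheta$. They checked this mirror duality on single-field truncations of the sigma model, and left a proof for the whole model as an open problem.

Arutyunov and van Tongeren solved the bosonic part of the problem [6]. They also worked out how a double Wick rotation acts on Ramond-Ramond (RR) fields, to second order in fermions [7]. The fermionic part then ran into trouble. The deformation depends on a choice of Dynkin diagram, and the RR fields violate the duality both for the distinguished diagram [8] and for the fully fermionic one [9]. Neither model reproduces the mirror background of [6] at maximal deformation, although both S-matrices are mirror dual [5, 10]. A manifestly mirror dual background is known for $\mathrm{AdS}_3\times \mathrm S^3\times \mathrm T^4$ [11]. For $\mathrm{AdS}_5\times \mathrm S^5$, Seibold, van Tongeren and Zimmermann [10] wrote that there appears to be none, and listed as open whether the mirror background is a limit of any inhomogeneous Yang-Baxter deformation.

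In this paper we show that such deformations exist. There are 70 Drinfel'd-Jimbo R-matrices with the bosonic part used in [4, 5], and they all give the same metric and B-field. Four of them belong to the gradings of the asymptotic Bethe equations [12]. We obtain the following results.

1. For these four, T-duality in $t$ and $\phi$ maps the full action at $\vartheta$ to the full action at $\pi-\vartheta$. The light-cone theories are therefore related by a double Wick rotation.
2. At maximal deformation their light-cone theories become the $\mathrm{AdS}_5\times \mathrm S^5$ mirror model.
3. For the other 66, and $\vartheta\neq\pi/2$, no change of superspace coordinates extends the bosonic duality.

All statements are classical. As usual for Wick rotations, they are identities between analytic Lagrangians. We discuss reality conditions in section 5.

The proof uses a gauge transformation of the Lax connection that is singular at one orbit of poles of the twist function. Several ingredients come from earlier work. The description of the model by Borel conditions at these poles is due to [3], and our form of the action follows four-dimensional Chern-Simons theory [13]. Singular gauge transformations of this kind are known as Hecke modifications [14]. An automorphism depending on the spectral parameter also underlies the fermionic T-duality of the undeformed string [15]. The link between double Wick rotation and T-duality was explained in [7].

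Section 2 defines the models, and section 3 rewrites their action in terms of the Lax connection. We prove the duality in section 4 and pass to the light-cone gauge in section 5. Section 6 treats the remaining Dynkin diagrams. The appendices contain three short computations.

## 2 The deformed sigma model

We work with the Grassmann envelope $\mathfrak g$ of $\mathfrak{psl}(4|4)$. Group elements are supermatrices of unit superdeterminant, taken up to scalars. The indices $1,\dots,4$ refer to $\mathrm{AdS}_5$ and $5,\dots,8$ to $\mathrm S^5$. As in [16], the $\mathbb Z_4$ automorphism acts on the algebra and on the group by

$$
\Omega(M)=-M^\sharp,\qquad \Omega(g)=(g^\sharp)^{-1},\qquad M^\sharp=KM^{st}K^{-1},\tag{2.1}
$$

where $K$ consists of four diagonal blocks $-i\sigma_2$. The operation $\sharp$ reverses products. The map $\Omega$ preserves $\mathrm{str}(MN)$, acts as $i^k$ on grade $k$, and squares to $-1$ on odd elements. It sends the matrix unit $E_{ij}$ to $\pm E_{j^*i^*}$, where $*$ is the permutation $(12)(34)(56)(78)$.

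Define

$$
\Sigma=\mathrm{diag}(1,1,-1,-1),\qquad \Lambda=\mathrm{diag}(\Sigma,\Sigma),\qquad Q_\pm=\tfrac12(1\pm\Lambda).
$$

Then $\mathfrak g=\mathfrak u_1\oplus\mathfrak l\oplus\mathfrak u_2$, where $\mathfrak u_1=Q_+\mathfrak gQ_-$, $\mathfrak u_2=Q_-\mathfrak gQ_+$, and $\mathfrak l$ is the centralizer of $\Lambda$. Since $\Lambda^\sharp=\Lambda$, the map $\Omega$ preserves $\mathfrak l$ and exchanges $\mathfrak u_1$ with $\mathfrak u_2$. The Cartan subalgebra splits as $\mathfrak c\oplus\mathfrak c^\perp$, where $\mathfrak c$ consists of the elements

$$
y=\tfrac i2\,\mathrm{diag}(t\Sigma,\phi\Sigma).\tag{2.2}
$$

We have $\Omega=-1$ on $\mathfrak c$ and $\Omega=+1$ on $\mathfrak c^\perp$.

### The R-matrices

By an *ordering* we mean a total order $\prec$ of $1,\dots,8$ with $1\prec2\prec3\prec4$ and $5\prec6\prec7\prec8$. There are 70 of them. Each defines an R-matrix [3, 9]

$$
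R(M)_{ij}=-i\epsilon_{ij}M_{ij},\qquad \epsilon_{ij}=-\epsilon_{ji}=1\ \text{ for } i\prec j,\qquad \epsilon_{ii}=0 .
$$

We write $\mathfrak b_1$ and $\mathfrak b_2$ for the upper and lower triangular subalgebras in this order, and $B_1$, $B_2$ for the corresponding groups. The four orderings of interest are

$$
(1562\,|\,3784),\quad(5126\,|\,7348),\qquad(1562\,|\,7348),\quad(5126\,|\,3784).\tag{2.3}
$$

The first two have Dynkin diagram ⊗○⊗○⊗○⊗, and the last two ⊗○⊗⊗⊗○⊗. In each case the first half is $\{1,2,5,6\}$, and $*$ reverses the order within each half. Hence

$$
\mathfrak u_i\subset\mathfrak b_i,\qquad \Omega(\mathfrak b_i\cap\mathfrak l)=\mathfrak b_i\cap\mathfrak l,\qquad i=1,2.\tag{2.4}
$$

The proof uses no other property of these orderings.

### The action

For $0<|\vartheta|<\pi$ we set

$$
\eta=\tan\tfrac\vartheta4,\qquad \varkappa=\tan\tfrac\vartheta2=\frac{2\eta}{1-\eta^2},\qquad T=\frac\varkappa a .
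$$

These are the semi-classical identifications of [5], whose coupling constant is $T/\sqrt{1+\varkappa^2}$. The Lagrangian is [2]

$$
\mathcal L_{\vartheta,R}[g]=-\frac{\eta}{2a}(\gamma^{\alpha\beta}-\varepsilon^{\alpha\beta})\,\mathrm{str}\Big(A_\alpha\,P\,\frac1{1-\eta R_gP}\,A_\beta\Big).\tag{2.5}
$$

Here $A=-g^{-1}dg$, $R_g=\mathrm{Ad}_g^{-1}R\,\mathrm{Ad}_g$, $\det\gamma=-1$ and $\varepsilon^{\tau\sigma}=1$. In terms of the projectors $P_k$ on grade $k$,

$$
P=P_1+\tfrac{2}{1-\eta^2}P_2-P_3,\qquad P^t=-P_1+\tfrac{2}{1-\eta^2}P_2+P_3 .
$$

The parameter $a$ is the same on both sides of every duality below, so we suppress it. A bar on a Lagrangian means $\varepsilon\to-\varepsilon$. The symbol $\simeq$ means equality up to a total derivative, that is, equality of the metric and three-form on the target superspace.

We call $g=1$ the origin, and check that the inverse in (2.5) exists there. On even elements $RP$ has image in grade zero, so $(RP)^2=0$. The odd elements split into planes spanned by $E_{ij}$ and $\Omega E_{ij}$, to which we assign

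$$
m_{ij}=\tfrac12(\epsilon_{ij}-\epsilon_{i^*j^*})\in\{0,\pm1\}.\tag{2.6}
$$

If $m_{ij}=\pm1$, then $R=-im_{ij}$ on the plane. If $m_{ij}=0$, then $R$ anticommutes with $P=-i\Omega$ on it. Thus $(RP)^2=\mp1$ respectively, and $1-\eta RP$ is invertible for $|\eta|<1$. We work near the origin, with $t$ and $\phi$ arbitrary. Our identities extend from there by analytic continuation.

We also need the automorphism $\Pi$ that exchanges the indices $i\leftrightarrow i+4$, and hence the two factors of $\mathrm{AdS}_5\times \mathrm S^5$. It changes the sign of the supertrace. It satisfies $\Omega\Pi=\Pi\Omega^{-1}$, so it exchanges $P$ with $P^t$. Applying $\Pi$ in (2.5) and transposing the operator gives

$$
\mathcal L_{\vartheta,R}[g]=\bar{\mathcal L}_{-\vartheta,R'}[\Pi g],\qquad R'=\Pi R\,\Pi^{-1}.\tag{2.7}
$$

The map $R\to R'$ exchanges the first two orderings in (2.3), and also the last two.

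## 3 Parametrization

As coordinates on the complexified supercoset we take

$$
g=e^y\hat g,\qquad \hat g=e^{\psi}(1+X)(1+\theta).\tag{3.1}
$$

Here $y\in\mathfrak c$, $\psi$ is an odd element of $\mathfrak l$, $X\in\mathfrak u_1$, and $\theta$ is an odd element of $\mathfrak u_2$. The dimensions are $2|0$, $0|16$, $8|8$ and $0|8$, and together these spaces complement the grade zero subalgebra. We write $x=(\psi,X,\theta)$. Since $R$ commutes with $\mathrm{Ad}_{e^y}$, shifts of $y$ are symmetries.

To identify the bosons, set the fermions to zero and write

$$
X=Q_+s,\qquad s=\mathrm{diag}(\rho^k\gamma_k,\ ir^k\gamma_k),
$$

where $\gamma_1,\dots,\gamma_4$ are the Hermitian Dirac matrices of grade two that anticommute with $\Sigma$. The gauge invariant combination is $gg^\sharp=e^y(1+s+Q_+s^2)e^y$. The usual representative $e^{y_0}\exp(\frac12\mathrm{arcsinh}\,s)$ gives the same matrix if $y_0=y+\frac14\Lambda\log(1+s^2)$. So $\rho^k$ and $r^k$ are the usual transverse coordinates, while $t$ and $\phi$ differ from the usual ones by functions of $\rho^2$ and $r^2$.

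### The action in terms of the Lax connection

Choose null components such that $(\gamma^{\alpha\beta}-\varepsilon^{\alpha\beta})U_\alpha V_\beta=-U_-V_+$, and write

$$
U\wedge V=\varepsilon^{\alpha\beta}U_\alpha V_\beta=\tfrac12(U_-V_+-U_+V_-),\qquad \langle U\wedge V\rangle=\mathrm{str}(U\wedge V).
$$

We call a connection $L(z)$ *admissible* if $\Omega L(z)=L(iz)$ and

$$
L_+(z)=\sum_{k=-1}^{2}z^kL_+^{(k)},\qquad L_-(z)=\sum_{k=-2}^{1}z^kL_-^{(k)} .\tag{3.2}
$$

We do not assume that it is flat. Gauge transformations act by $L^g=gLg^{-1}+dg\,g^{-1}$. Let $\mathrm{WZ}[g]$ be the Wess-Zumino term with three-form $\frac13\mathrm{str}(g^{-1}dg)^3$, and put

$$
W[L,g]=-\langle g^{-1}dg\wedge L\rangle+\mathrm{WZ}[g].
$$

The Polyakov-Wiegmann identity $\mathrm{WZ}[gf]\simeq\mathrm{WZ}[g]+\mathrm{WZ}[f]-\langle g^{-1}dg\wedge df\,f^{-1}\rangle$ gives

$$
W[L,gf]\simeq W[L^f,g]+W[L,f].\tag{3.3}
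$$

Also, $W$ is unchanged if $g$ is multiplied on the left by a constant, or if $\Omega$ is applied to both arguments.

Now fix $z_1=e^{-i\vartheta/4}$ and $z_2=e^{i\vartheta/4}$. We consider an admissible $L$ together with two group-valued *frames* $g_1,g_2$ such that

$$
L^{g_1}(z_1)\in\mathfrak b_1,\qquad L^{g_2}(z_2)\in\mathfrak b_2 .\tag{3.4}
$$

We denote the Cartan parts of these two elements by $h_1$ and $h_2$, and define

$$
I[L;g_1,g_2]=W[L(z_1),g_1]-W[L(z_2),g_2].
$$

The deformed model is recovered as follows. *For $g_1=g_2=g$ there is a unique admissible $L$ that satisfies (3.4) and $h_1+h_2=0$, and for this $L$*

$$
\mathcal L_{\vartheta,R}[g]=\frac{i}{4a}\,I[L;g,g].\tag{3.5}
$$

To see this, parametrize (3.2) by $J_\pm\in\mathfrak g$ as

$$
L_\pm(z)=\big[P_0+\sqrt{1+\eta^2}\,(zP_1+z^{-1}P_3)+\sqrt{1+\varkappa^2}\,z^{\pm2}P_2\big]J_\pm .
$$

Then $L_+(z_{1,2})=(1\mp i\eta P)J_+$ and $L_-(z_{1,2})=(1\pm i\eta P^t)J_-$. Two elements $U_1,U_2$ lie in $\mathfrak b_1,\mathfrak b_2$ and have opposite Cartan parts exactly when $U_1+U_2=iR(U_1-U_2)$. For $U_i=\mathrm{Ad}_g(L(z_i)-A)$ this condition reads

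$$
A_+=(1-\eta R_gP)J_+,\qquad A_-=(1+\eta R_gP^t)J_- ,
$$

which determines $L$. The Wess-Zumino terms cancel in $I$, leaving

$$
I=-i\eta\,\mathrm{str}(A_-PJ_++A_+P^tJ_-)=-2i\eta\,\mathrm{str}(A_-PJ_+).
$$

This proves (3.5).

The frames can be changed by $g_i\to b_ig_i$ with $b_i\in B_i$, which preserves (3.4). Let $e^{c_i}$ be the diagonal part of $b_i$. The Wess-Zumino three-form vanishes on $B_i$, so (3.3) gives

$$
h_i\to h_i+dc_i,\qquad I\to I+\langle h_1\wedge dc_1\rangle-\langle h_2\wedge dc_2\rangle .\tag{3.6}
$$

## 4 Mirror duality of the sigma model

We define the T-dual in $t$ and $\phi$ by the Buscher procedure. We replace $dy$ by a $\mathfrak c$-valued one-form $C$, add multipliers, and extremize:

$$
\mathcal L^{T}_{\vartheta,R}=\underset{C}{\mathrm{ext}}\ \big[\mathcal L_{\vartheta,R}(C,x)+d\tilde t\wedge C^t+d\tilde\phi\wedge C^\phi\big].\tag{4.1}
$$

The quadratic form in $C$ is nondegenerate, since at the origin it is given by the metric $T\,\mathrm{diag}(-1,1)$. The multiplier term equals $-\frac ia\langle dv\wedge C\rangle$, where

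$$
v=\tfrac a2\,\mathrm{diag}(\tilde t\,\Sigma,-\tilde\phi\,\Sigma)\in\mathfrak c .
$$

Our main result is the following.

*Let $R$ be one of the four R-matrices (2.3), let $R'=\Pi R\,\Pi^{-1}$, and let $0<\vartheta<\pi$. Then, for any world-sheet metric and to all orders in the fermions,*

$$
\boxed{\ \mathcal L^T_{\vartheta,R}(v,x)\simeq\bar{\mathcal L}_{\pi-\vartheta,R'}\big[\Pi\big(e^v\Phi(x)\big)\big]\ }\tag{4.2}
$$

*with $\Phi$ given by (4.11). The map $(v,x)\mapsto\Pi(e^v\Phi(x))$ is an invertible change of supercoordinates near the origin. Its bosonic part is*

$$
\rho'^k=\varkappa\, r^k,\qquad r'^k=-\varkappa\,\rho^k,\qquad t'=ia\tilde\phi+\text{const},\qquad \phi'=-ia\tilde t+\text{const}.\tag{4.3}
$$

We derive this in three steps.

### T-duality

The derivation of (3.5) was algebraic, so it remains valid when $dy$ is replaced by $C$. Let $\hat h_i$ be the Cartan parts in the frames $g_1=g_2=\hat g$, and put $D=\hat h_1-\hat h_2$ and $\hat I=I[L;\hat g,\hat g]$. The connection is determined by (3.4) together with $\hat h_1+\hat h_2=-2C$. The bracket in (4.1) is $\frac i{4a}$ times

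$$
\hat I+\langle D\wedge C\rangle-4\langle dv\wedge C\rangle .\tag{4.4}
$$

Now vary $C$. The variations $\mathrm{Ad}_{\hat g}\,\delta L(z_i)$ lie in $\mathfrak b_i$. By (3.2), the function $\langle L\wedge\delta L\rangle$ contains only the powers $z^{-3},\dots,z^3$. It is invariant under $z\to iz$, so it does not depend on $z$. Substituting $-\hat g^{-1}d\hat g=L(z_i)-\mathrm{Ad}_{\hat g}^{-1}L^{\hat g}(z_i)$ in the two terms of $\delta\hat I$, we therefore find

$$
\delta\hat I=-\langle\hat h_1\wedge\delta\hat h_1\rangle+\langle\hat h_2\wedge\delta\hat h_2\rangle=\langle C\wedge\delta D\rangle+\langle D\wedge\delta C\rangle .
$$

The variation of (4.4) is thus $2\langle(D-2dv)\wedge\delta C\rangle$. At the extremum the $\mathfrak c$-component of $D$ equals $2dv$, and (4.4) becomes $\hat I-\langle(\hat h_1+\hat h_2)\wedge dv\rangle$.

By (3.6), this is the value of $I$ in the frames $e^{-v}\hat g$ and $e^v\hat g$. In these frames $h_1-h_2$ has no component in $\mathfrak c$, and $h_1+h_2$ has none in $\mathfrak c^\perp$. Recalling the action of $\Omega$ on the Cartan subalgebra, we obtain

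$$
\mathcal L^T_{\vartheta,R}\simeq\frac i{4a}\,I[L;e^{-v}\hat g,\,e^v\hat g],\qquad \Omega h_1+h_2=0 .\tag{4.5}
$$

### A singular gauge transformation

The condition in (4.5) suggests applying $\Omega$ at the first point only. This alone would not preserve $\mathfrak b_1$, because $\Omega$ turns $\mathfrak u_1$ into $\mathfrak u_2$. We compensate with a gauge transformation that makes the same exchange.

First we simplify the frame at $z_1$. The element $e^\psi(1+X)e^{-\psi}$ lies in $\exp\mathfrak u_1\subset B_1$. By (3.6) we may therefore replace $e^{-v}\hat g$ by

$$
p=e^{-v}e^\psi(1+\theta)
$$

without changing $I$ or $h_1$.

Next let $w=z/z_1$, and introduce

$$
\xi=\theta-i\Omega\theta,\qquad \Delta(w)=1+w^2\Lambda=(1+w^2)Q_++(1-w^2)Q_- ,
$$

$$
\Gamma(w)=\big[1+w^2\Lambda-2w\,\xi+(w^2-\Lambda)\,\xi^2\big](1-\Lambda\xi^2)^{-1}.\tag{4.6}
$$

Appendix A.1 verifies three properties of this matrix.

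(a) Up to scalars, $\Gamma$ is regular and invertible on the whole $w$-sphere except at $w^4=1$. Its superdeterminant is one.

(b) Up to a field-independent scalar, $\Omega(\Gamma(w))=\Gamma(iw)$.

(c) The matrix $k(w)=\Delta^{-1}(1+\theta)\Gamma$ is regular and invertible at $w=1$, with value

$$
k_1=(1-Q_+\xi-Q_-\xi^3)(1-\Lambda\xi^2)^{-1}.\tag{4.7}
$$

We claim that $L'=L^{\Gamma^{-1}}$ is admissible. Put $p'(w)=e^{-v}e^\psi k(w)$, which is regular and invertible at $w=1$. Since $\Delta$ commutes with $\mathfrak l$, we have $p'\Gamma^{-1}=\Delta^{-1}p$, and hence

$$
L'^{\,p'}=\Delta^{-1}L^{p}\,\Delta .\tag{4.8}
$$

This conjugation fixes $\mathfrak l$. It multiplies $\mathfrak u_1$ by $\frac{1-w^2}{1+w^2}$ and $\mathfrak u_2$ by the inverse factor. The $\mathfrak u_2$-component of $L^p$ vanishes at $w=1$ by (3.4), so (4.8) is regular there, and

$$
L'^{\,p'}(z_1)\in(\mathfrak b_1\cap\mathfrak l)\oplus\mathfrak u_2,\qquad\text{with Cartan part }h_1 .\tag{4.9}
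$$

Thus $L'$ is regular at $w=1$. By (b) it is $\mathbb Z_4$-equivariant, so it is regular at all four points $w^4=1$. By (a) its only poles are at $0$ and $\infty$, with orders at most those allowed in (3.2). This proves the claim.

The value of $I$ does not change either. Consider

$$
F(z)=W[L(z),\Gamma(w)^{-1}],
$$

a sigma model Lagrangian whose metric and three-form are rational in $z$. From (3.3) and $p'\Gamma^{-1}=\Delta^{-1}p$ we get

$$
W[L,p]\simeq W[L',p']+F,\qquad W[L,e^v\hat g]\simeq W[L',e^v\hat g\,\Gamma]+F.\tag{4.10}
$$

The first relation shows that $F$ is regular at $z_1$. By (b), $F$ is a function of $z^4$, so it is regular for all finite nonzero $z$. Its poles at $0$ and $\infty$ have order at most two, which for a function of $z^4$ means that they are absent. Hence $F$ is independent of $z$. It cancels when we subtract the second relation at $z_2$ from the first at $z_1$:

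$$
I[L;p,e^v\hat g]\simeq I[L';\,p'(1),\,e^v\hat g\,\Gamma(e^{i\vartheta/2})].
$$

### Back to the deformed model

We now apply $\Omega$ to the first term of $I$. This replaces $L'(z_1)$ by $L'(iz_1)$, and $p'(1)$ by $e^v\,\Omega(e^\psi k_1)$. By (2.4), $\Omega$ maps the subalgebra in (4.9) to $\mathfrak b_1$. The new Cartan part is $\Omega h_1$, which equals $-h_2$ by (4.5).

We have thus recovered the conditions of the deformed model, at the points $iz_1$ and $z_2$. Rescaling the spectral parameter by $e^{-i\pi/4}$ preserves admissibility, and moves these points to $e^{\mp i(\vartheta-\pi)/4}$.

It remains to make the two frames equal. At $x=0$ their ratio is the diagonal matrix $\Delta_0=\Delta(e^{i\vartheta/2})$. For nearby $x$, Gauss decomposition gives $b_i\in B_i$ with mutually inverse diagonal parts such that

$$
\Phi(x)\equiv b_1\,\Omega(e^\psi k_1)=b_2\,\hat g\,\Gamma(e^{i\vartheta/2}).\tag{4.11}
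$$

They are unique once we choose $b_1=\Delta_0^{1/2}$ at $x=0$. By (3.6), passing to the common frame $e^v\Phi$ preserves both $I$ and the vanishing of the sum of the Cartan parts. Equation (3.5) then gives

$$
\mathcal L^T_{\vartheta,R}\simeq\mathcal L_{\vartheta-\pi,R}[e^v\Phi],\tag{4.12}
$$

and (4.2) follows from (2.7).

Finally, appendix A.2 shows that to first order in $x$

$$
\Phi=\Delta_0^{1/2}\Big(1+\psi_1+\Omega\psi_2-i\varkappa X+i\sqrt{1+\varkappa^2}\,\Omega\theta-i\theta+\dots\Big),\tag{4.13}
$$

where $\psi=\psi_1+\psi_2$ with $\psi_i\in\mathfrak b_i$. It also shows that this expression is exact when $\psi=\theta=0$. The prefactor is a constant shift of $v$. The linear map in (4.13) is triangular in $(X,\theta)$ with nonzero diagonal, and it is invertible on $\psi$ by (2.4). So we have a change of coordinates. Applying $\Pi$ to $v$ and to $-i\varkappa s$ gives (4.3), which completes the proof.

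### Remarks

The dual parameters are $\varkappa'=1/\varkappa$ and $T'=T/\varkappa^2$, as predicted in [5]. The bosonic map agrees with [6] up to shifts of angles by $\pi$. For example, the T-dual of the $\phi\phi$ component of the metric becomes

$$
\frac1T\,\frac{1+\varkappa^2r^2}{1-r^2}\,d\tilde\phi^2=-T'\,\frac{1+\rho'^2}{1-\varkappa'^2\rho'^2}\,dt'^2 .
$$

For the last two orderings in (2.3) we can use the same R-matrix on both sides. Let $\omega$ be the permutation matrix of $(13)(24)(57)(68)$. The automorphism $\mathrm{Ad}_\omega\circ\Omega$ commutes with $\Omega$, preserves the supertrace form, fixes $\mathfrak c$, and exchanges these two orderings. On the bosons it reflects one $\rho^k$ and one $r^k$. Composing it with (4.2) shows that each of these two families of models is mapped onto itself.

## 5 Mirror duality in the light-cone gauge

As in [5], let $x^+=(1-a_g)t+a_g\phi$ and $x^-=\phi-t$. The corresponding multipliers in (4.1) are

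$$
\tilde x_+=\tilde t+\tilde\phi,\qquad \tilde x_-=(1-a_g)\tilde\phi-a_g\tilde t .
$$

We take $a_g\ne\frac12$, so that the direction $x^-$ is not null at the origin. The remaining value follows by continuity.

The gauge $x^+=\tau$, $p_-=1$ is the static gauge of the model T-dualized in $x^-$ alone [17, 7]:

$$
\mathcal L^{\rm lc}=\underset{\gamma,\,C^-}{\mathrm{ext}}\big[\mathcal L(dx^+,C^-,x)+d\tilde x_-\wedge C^-\big]_{x^+=\tau,\ \tilde x_-=\sigma}.\tag{5.1}
$$

Indeed, the last term is $-C^-_\tau$, so the equation for $C^-_\tau$ sets $p_-=1$.

This definition involves two choices. We may shift $t$ and $\phi$ by functions of $x$, and we may add total derivatives $df(x)\wedge dt$ and $df(x)\wedge d\phi$, which shift $\tilde t$ and $\tilde\phi$. Either choice only shifts $\tau$ and $\sigma$ in the static gauge by functions of $x$. T-duality exchanges the two kinds of choice.

Given any choice in the first model, we use in the second the coordinates $t'=ia\tilde\phi$, $\phi'=-ia\tilde t$, and the total derivatives contained in $\mathcal L^T$. This introduces no extra term $dt'\wedge d\phi'$: in a closed shift-invariant two-form its coefficient is constant, and it vanishes at the origin. The standard bosonic choice, a block diagonal metric with a transverse B-field, is mapped to itself.

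With these conventions, the double Wick rotation $\tau=i\tilde\sigma$, $\sigma=-i\tilde\tau$ acts as

$$
\boxed{\ \mathcal L^{\rm lc}_{\vartheta,R}\big(x,-i\partial_{\tilde\sigma}x,\,i\partial_{\tilde\tau}x\big)=\mathcal L^{\rm lc}_{\pi-\vartheta,R'}\big(x',\partial_{\tau'}x',\partial_{\sigma'}x'\big),\qquad \tau'=a\tilde\tau,\quad\sigma'=\tilde\sigma/a\ }\tag{5.2}
$$

where $x'(x)$ is the transverse part of the change of coordinates in (4.2).

To prove this, note that dualizing $x^-$ alone is the same as dualizing both directions and then dualizing $\tilde x_+$ back. The bracket in (5.1) can therefore be replaced by

$$
\mathcal L^T(\tilde C_+,d\tilde x_-,x)+dx^+\wedge\tilde C_+ ,\tag{5.3}
$$

to be extremized over $\gamma$ and $\tilde C_+$. The light-cone coordinates of the dual model, with the same $a_g$, are $x'^+=ia\tilde x_-$ and $x'^-=-ia\tilde x_+$. Put $C'^-=-ia\tilde C_+$. By (4.2), the expression (5.3) is then the bracket (5.1) of the dual model, with $\varepsilon\to-\varepsilon$ and with multiplier $\tilde x'_-=-ix^+/a$. The static coordinates of the dual model are therefore

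$$
\tau'=ia\sigma=a\tilde\tau,\qquad \sigma'=-i\tau/a=\tilde\sigma/a .
$$

This linear map has determinant $-1$, which restores the sign of $\varepsilon$.

It remains to compare the branches of the extremum over $\gamma$. In the vacuum $\gamma^{\sigma\sigma}=T$. This gives $\gamma^{\tau'\tau'}=-a^2T=-1/T'$, which is the vacuum of the dual model. This proves (5.2).

The rescalings in (5.2) say that the mirror energy is $a$ times the energy of the dual string, and that the mirror circumference is $aJ'$. Both relations were found from the exact scattering theory in [5]. Since (5.2) retains all 32 fermions, it carries any $\kappa$-symmetry gauge of one model to one of the other.

The transverse map in (4.3) is real. The reality conditions on the fermions have to be changed in any double Wick rotation [1, 7]. Equation (5.2) provides a choice that makes the mirror Lagrangian real to all orders: pull back the reality conditions of the dual string, having made the two choices above real on that side.

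### The maximal deformation limit

Let $\vartheta\to0$ at fixed $T$. In the dual model $\varkappa'\to\infty$ with $T'=\varkappa'^2T$, and by (4.3) the coordinates $t',\phi',\rho',r'$ scale as $1/\varkappa'$. This is the maximal deformation limit of [6], and (4.11) supplies the accompanying redefinition of the fermions.

At fixed $T$ the Lagrangian (2.5) is analytic at $\eta=0$, where it is the undeformed one. The quadratic form in (4.1) stays nondegenerate. In the coordinates $(\tilde t,\tilde\phi,x)$ the limit of the dual model therefore exists, and it is the T-dual of the $\mathrm{AdS}_5\times \mathrm S^5$ superstring in $t$ and $\phi$. By (5.2), *for the R-matrices (2.3) the maximally deformed light-cone theory is the $\mathrm{AdS}_5\times \mathrm S^5$ mirror model, to all orders in fermions.*

## 6 The other Dynkin diagrams

The result of section 4 has a converse.

*Let $0<\vartheta<\pi$ with $\vartheta\neq\pi/2$, and let $R$ and $R'$ come from any two orderings. Suppose that $\mathcal L^T_{\vartheta,R}\simeq\bar{\mathcal L}_{\pi-\vartheta,R'}$ after a change of supercoordinates with bosonic part (4.3). Then $R$ is one of (2.3).*

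### The Ramond-Ramond fields at the origin

We use two known results. First, the models (2.5) are of Green-Schwarz form. Their RR bispinor, which the action determines up to Lorentz transformations and a sign, is a fixed bilinear form contracted with the operator [18, eq. (1.2)]

$$
\mathsf S=P_1\,\mathrm{Ad}_h\Big(1+\frac2{1-\eta^2}-\frac4{1+\eta R_gP^t}\Big)P_1 .
$$

Here $\mathrm{Ad}_h^{-1}P_2=P_2(1-\eta R_gP)^{-1}(1+\eta R_gP^t)P_2$. Second, T-duality multiplies one index of the bispinor by the gamma matrix of the dualized direction [19]. This rule follows from the Green-Schwarz action and does not require the supergravity equations [20].

At the origin $P_2RP_2=0$, so $h=1$. The operator $\mathsf S$ is then diagonal on the vectors $P_1E_{ij}$. By the discussion of (2.6), the eigenvalue of $P_1(1+\eta RP^t)^{-1}P_1$ is $(1+i\eta m_{ij})^{-1}$ if $m_{ij}=\pm1$, and $(1-\eta^2)^{-1}$ if $m_{ij}=0$. In both cases the eigenvalue of $\mathsf S$ is

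$$
\mathsf S_{ij}=-\frac{e^{-im_{ij}\vartheta}}{\cos(\vartheta/2)} .\tag{6.1}
$$

On chiral spinors, the product of the gamma matrices for $t$ and $\phi$ is proportional to the $\mathfrak{so}(8)$ chirality. This is the product of the two $\mathfrak{so}(4)$ chiralities $\Sigma$, so it acts on odd elements as $\pm\mathrm{Ad}_\Lambda$. Up to a common constant, T-duality thus multiplies (6.1) by $\lambda_{ij}=\Lambda_{ii}\Lambda_{jj}$.

By (2.7), the supposed dual is the model at $\vartheta-\pi$ for some ordering, whose numbers (2.6) we call $n_{ij}$. In this form the bosonic map is a rescaling at the origin, so the two Lorentz frames are aligned. Equality of the bispinors requires

$$
\lambda_{ij}\,e^{-im_{ij}\vartheta}=c\,e^{-in_{ij}(\vartheta-\pi)}\tag{6.2}
$$

for all odd $E_{ij}$ and a single constant $c$.

Multiplying the equations for $ij$ and $ji$ gives $c^2=1$. Squaring (6.2) then gives $e^{2i(m_{ij}-n_{ij})\vartheta}=1$. Since $|m_{ij}-n_{ij}|\le2$ and $\vartheta\ne\pi/2$, this forces $m_{ij}=n_{ij}$. We are left with

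$$
(-1)^{m_{ij}}=c\,\lambda_{ij}.\tag{6.3}
$$

Appendix A.3 shows that the solutions are exactly the orderings (2.3). This proves the converse. The fact that these four orderings do solve (6.3) is also a check of (4.2) that does not use the Lax connection.

According to [9], the unimodularity condition for a supergravity background holds only when all simple roots are fermionic. The orderings (2.3) have bosonic nodes, so they give solutions of the generalized equations of [20]. For $\vartheta\neq\pi/2$, no ordering is both unimodular and geometrically mirror dual.

### Classical solutions

A nonlocal form of the duality survives for every ordering, by the standard argument of Poisson-Lie duality [21]. The equations of motion are the flatness of $L$ and the Virasoro constraints [2]. Neither refers to $R$ when written in terms of $L$.

On a simply connected patch, a solution has $L^g(z_i)=db_i\,b_i^{-1}$, with $b_i\in B_i$ having mutually inverse diagonal parts. Refactorize $b_1^{-1}b_2=\check b_1^{-1}\check b_2$ in the same way with respect to another ordering. This is possible because all orderings have the same bosonic Borel subgroups. Then

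$$
\check g=\check b_1b_1^{-1}g=\check b_2b_2^{-1}g
$$

satisfies $L^{\check g}(z_i)=d\check b_i\,\check b_i^{-1}$, so it solves the other model. It differs from $g$ only by terms containing fermions. Composing this map with (4.2) extends the duality to local solutions of all 70 models, including the distinguished and the fermionic ones.

## 7 Conclusions and outlook

We have proved mirror duality of the complete classical $\eta$-deformed superstring for four choices of R-matrix. Away from the self-dual point, no other ordering realizes it by a change of superspace coordinates. The mismatches found in [8, 9] are therefore due to the choice of Dynkin diagram. The shift of $\vartheta$ by $\pi$ has a simple origin: the $\mathbb Z_4$ automorphism acts at one of the two poles of the twist function and not at the other.

We have not addressed the quantum sigma model, nor computed the S-matrix for the orderings (2.3). It would be useful to compare that S-matrix with those of [5, 10], and to see whether the nonlocal map of section 6 accounts for the difference. It would also be interesting to identify the counterpart of the transformation (4.6) in the quantum spectral curve [22].

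## A Appendices

### A.1 The matrix $\Gamma$

Since $\Omega^2\theta=-\theta$, we have $\Omega\xi=i\xi$, that is $\xi^\sharp=-i\xi$. Moreover $\Lambda\xi=-\xi\Lambda$ and $\theta=Q_-\xi=\xi Q_+$. Write $\Gamma=\Gamma_0N^{-1}$ with $N=1-\Lambda\xi^2$.

For (b), put $\alpha=1-w^2\xi^2$ and $\beta=\Lambda(w^2+\xi^2)+2iw\xi$. These commute, and $\beta^2=(w^2-\xi^2)^2$. We have $\Gamma_0(w)^\sharp=\alpha+\beta$ and $\Gamma_0(iw)=\alpha-\beta$, so

$$
\Gamma_0(w)^\sharp\,\Gamma_0(iw)=(1-w^4)(1-\xi^4).
$$

Since $N^\sharp N=1-\xi^4$, we get $\Gamma(w)^\sharp\,\Gamma(iw)=1-w^4$, which is (b).

For (c), direct multiplication gives

$$
Q_+(1+\theta)\Gamma_0=Q_+\big[1+w^2-2w\xi-(1-w^2)\xi^2\big],
$$

$$
Q_-(1+\theta)\Gamma_0=Q_-\big[(1-w^2)(1-\xi^3)+(1-w)^2(\xi+\xi^2)\big].
$$

Dividing by $1+w^2$ and $1-w^2$ respectively, and setting $w=1$, gives (4.7). This matrix is invertible because $\xi$ is nilpotent.

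For (a), $\Gamma$ differs from $\Delta$ by nilpotent terms, and $w^{-2}\Gamma_0\to\Lambda+\xi^2$ at infinity. This gives regularity and invertibility away from $w^4=1$. Each $Q_\pm$ has rank $2|2$, so $\mathrm{sdet}\,\Delta=1$. By (b) and (c), the rational function $\mathrm{sdet}\,\Gamma$ is then regular at $w^4=1$ as well. It is therefore constant, and it equals one because $\Gamma(0)=1$.

### A.2 Expansion of $\Phi$

Let $w_0=e^{i\vartheta/2}$, so that

$$
\frac{1-w_0^2}{1+w_0^2}=-i\varkappa,\qquad \frac{2w_0}{1+w_0^2}=\sqrt{1+\varkappa^2}.
$$

For $\psi=\theta=0$ we have $k_1=1$ and $\hat g\,\Gamma(w_0)=\Delta_0(1-i\varkappa X)$. Equation (4.11) is then solved exactly by $b_2=\Delta_0^{-1/2}$ and $b_1=\Phi=\Delta_0^{1/2}(1-i\varkappa X)$.

In general, write

$$
\Phi=\Delta_0^{1/2}(1+Z),\qquad b_1=\Delta_0^{1/2}(1+\beta_1),\qquad b_2=\Delta_0^{1/2}(1+\beta_2)\Delta_0^{-1}.
$$

To first order, $\beta_i\in\mathfrak b_i$ have opposite Cartan parts, and $k_1=1+i\Omega\theta$. Equation (4.11) becomes

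$$
Z=\beta_1+\Omega\psi-i\theta=\beta_2+\Delta_0^{-1}(\psi+X+\theta)\Delta_0-2w_0\Delta_0^{-1}\xi .
$$

The first expression fixes the strictly lower triangular part of $Z$ to be $\Omega\psi_2-i\theta$. The second fixes the strictly upper triangular part to be $\psi_1-i\varkappa X+i\sqrt{1+\varkappa^2}\,\Omega\theta$. The Cartan part equals its own negative, so it vanishes. This is (4.13).

### A.3 The orderings

Consider an AdS pair $\{i,i^*\}$ and a sphere pair $\{j,j^*\}$, for instance $\{1,2\}$ and $\{5,6\}$. They can be arranged in six ways.

| Arrangement | Relative order | The four numbers $m_{ij}$ |
|---|---|---|
| separated | $1256$, $5612$ | all zero |
| nested | $1562$, $5126$ | all nonzero |
| interlaced | $1526$, $5162$ | two zero, two nonzero |

The sign $\lambda_{ij}$ is the same for all four entries, so (6.3) excludes interlacing.

If $c=1$, then $\{1,2\}$ and $\{7,8\}$ must be nested, and so must $\{3,4\}$ and $\{5,6\}$. This gives $7\prec2\prec3\prec6\prec7$, which is impossible.

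If $c=-1$, then $\{1,2\}$ and $\{5,6\}$ are nested, as are $\{3,4\}$ and $\{7,8\}$. The other two combinations are separated. From $1\prec6\prec7$ we see that $\{1,2\}$ precedes $\{7,8\}$. From $5\prec2\prec3$ we see that $\{5,6\}$ precedes $\{3,4\}$. This leaves exactly the four orderings (2.3), and each of them satisfies (6.3).

## References

[1] G. Arutyunov and S. Frolov, arXiv:0710.1568.

[2] F. Delduc, M. Magro and B. Vicedo, arXiv:1309.5850.

[3] F. Delduc, M. Magro and B. Vicedo, arXiv:1406.6286.

[4] G. Arutyunov, R. Borsato and S. Frolov, arXiv:1312.3542.

[5] G. Arutyunov, M. de Leeuw and S. J. van Tongeren, arXiv:1403.6104.

[6] G. Arutyunov and S. J. van Tongeren, arXiv:1406.2304.

[7] G. Arutyunov and S. J. van Tongeren, arXiv:1412.5137.

[8] G. Arutyunov, R. Borsato and S. Frolov, arXiv:1507.04239.

[9] B. Hoare and F. K. Seibold, arXiv:1811.07841.

[10] F. K. Seibold, S. J. van Tongeren and Y. Zimmermann, arXiv:2107.02564.

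[11] F. K. Seibold, arXiv:1907.05430.

[12] N. Beisert and M. Staudacher, hep-th/0504190.

[13] K. Costello and M. Yamazaki, arXiv:1908.02289; F. Delduc, S. Lacroix, M. Magro and B. Vicedo, arXiv:1909.13824.

[14] A. Levin, M. Olshanetsky and A. Zotov, nlin/0110045.

[15] N. Berkovits and J. Maldacena, arXiv:0807.3196; N. Beisert, R. Ricci, A. A. Tseytlin and M. Wolf, arXiv:0807.3228.

[16] G. Arutyunov and S. Frolov, arXiv:0901.4937.

[17] M. Kruczenski and A. A. Tseytlin, hep-th/0406189; T. Klose, T. McLoughlin, R. Roiban and K. Zarembo, hep-th/0611169.

[18] R. Borsato and L. Wulff, arXiv:1608.03570.

[19] M. Cvetič, H. Lü, C. N. Pope and K. S. Stelle, hep-th/9907202; B. Kulik and R. Roiban, hep-th/0012010.

[20] G. Arutyunov, S. Frolov, B. Hoare, R. Roiban and A. A. Tseytlin, arXiv:1511.05795; L. Wulff and A. A. Tseytlin, arXiv:1605.04884.

[21] C. Klimčík and P. Ševera, hep-th/9502122; R. von Unge, hep-th/0205245.

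[22] R. Klabbers and S. J. van Tongeren, arXiv:1708.02894.
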